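\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\begin{document}

\title{From Dyson Series to Convergent Path Sums: Transformer Depth at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The forward pass of a Transformer has been compared to a time-ordered Dyson series. Because the layers are nonlinear, existing versions of this expansion are either identities with $2^L$ terms for $L$ layers or approximations controlled at weak coupling. We give a truncation that converges at every coupling, uniformly in depth. The layers are divided into blocks, and the order retained in each block doubles from the output toward the input. For Transformers with softmax attention, normalization and standard analytic activations, paths through at most $e^{O(\Lambda)}\log(1/\tau)$ layers then reproduce the output to accuracy $\tau$. Here $\Lambda$ is an explicit coupling that stays fixed when residual branches scale as $1/L$. It contains neither the context length nor, except through weight norms, the width. Without branch scaling, linear growth of the residual stream gives an order $O(L^{\theta})$ with $\theta<1$. Lower bounds show that both laws are optimal for analytic residual networks, up to constants in the exponents. We also construct two normalized networks at fixed coupling whose outputs differ although all their Dyson terms of order below $L/2$ vanish. Pad\'e and Borel resummation of those terms therefore cannot give the same guarantee.
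\end{abstract}
\maketitle

\section{Introduction: Two Ways to Sum a Series}

A perturbation series is useful when a small part of it determines the answer. For residual networks this expectation goes back to Veit \emph{et al.}, who described them as ensembles of short paths \cite{veit}. Chang recently expressed the Transformer \cite{vaswani} in the language of many-body physics, with depth generating a time-ordered Dyson series \cite{chang}. That work identifies nonlinearity as the limit of the correspondence and gives no error estimate. It suggests Pad\'e and Borel resummation as possible tools and leaves their applicability open.

Several expansions do accommodate nonlinear layers. Jet expansions rewrite the network as paths plus a remainder, which need not vanish at high order \cite{jet}. Dherin and Munn expand in a residual scale $\lambda$, with explicit terms through $\lambda^2$ \cite{dherin}. Closest to our setting, Yan \emph{et al.}\ decompose the output exactly by M\"obius inversion over subsets of layers, and prove that each fixed $k$-layer term is $O(\lambda^k)$ as $\lambda\to0$ \cite{yan}. In continuous depth the corresponding Chen--Fliess series is known to converge, for general analytic vector fields, when their integrated strength is small \cite[Prop.~5.4]{beauchard}. Hanson and Raginsky single out this restriction as a barrier for neural networks. They mention time slicing as a remedy, at the price of losing a single expansion about the input \cite{hanson}.

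In this work we remove the restriction to weak coupling and keep the single expansion. There are two ways to truncate a sum over paths. The usual one counts the interactions in a path, and it can fail even when followed by resummation. The other also records where in the network the interactions occur. We show that it converges at any coupling if early layers are allowed more interactions than late ones.

The principle that early stages need more terms is classical in the analytic continuation of a function of one variable. It underlies Henrici's algorithm \cite{henrici}, and Trefethen determined its exponential cost along a strip \cite{trefethen}. Analytic continuation has also been applied to divergent Carleman linearizations \cite{zhu}, and Dyson series for bounded Hamiltonians are commonly truncated segment by segment \cite{kieferova}. Our contribution is a selection rule with an explicit error bound for finite, noncommuting, nonlinear layers, its verification for Transformers, and lower bounds on what any other rule can achieve. All results are analytical.

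\section{The Kinematics: Observables as the Linear Basis}

In classical mechanics, nonlinear motion of states induces linear motion of observables \cite{koopman}. The same change of viewpoint makes the Dyson series of a Transformer exact.

A state $x=(x^1,\dots,x^N)$ consists of $N$ tokens in $\mathbb R^d$. We use the norm $\|x\|=\max_i|x^i|$, where $|\cdot|$ is the Euclidean length, also for complex states. Counting each attention or feed-forward block as one layer, the forward pass is
\begin{equation}
x_l=T_l(x_{l-1}),\qquad T_l(x)=x+F_l(x),
\label{eq:forward}
\end{equation}
for $l=1,\dots,L$. The output is $\varphi(x_L)$, where the readout $\varphi$ takes values in a finite-dimensional normed space.

On functions $\psi$ of the state, define $\Delta_l\psi=\psi\circ T_l-\psi$. This operator is linear in $\psi$. A \emph{path} is a set of layers $S=\{m_1<\dots<m_k\}$, and we write $\Delta_S=\Delta_{m_1}\cdots\Delta_{m_k}$. Then
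\begin{equation}
\begin{aligned}
\varphi(x_L)&=\big[(I+\Delta_1)\cdots(I+\Delta_L)\varphi\big](x_0)\\
&=\sum_S A_S,\qquad A_S=(\Delta_S\varphi)(x_0).
\end{aligned}
\label{eq:dyson}
\end{equation}
The Dyson term of order $k$ is $D_k=\sum_{|S|=k}A_S$. For linear layers $F_l=\hat V^{(l)}$ and $\varphi(x)=x$, one finds $A_S=\hat V^{(m_k)}\cdots\hat V^{(m_1)}x_0$, which is the series of Ref.~\cite{chang}.

Let $h(S)$ be the output of the subnetwork that applies only the layers in $S$. Expanding each $\Delta_l$ gives
\begin{equation}
A_S=\sum_{S'\subseteq S}(-1)^{|S|-|S'|}h(S').
\label{eq:mobius}
\end{equation}
The amplitudes are thus the M\"obius coefficients of Ref.~\cite{yan}, and nothing so far is new. Knowing the amplitudes with $|S|\le n$ is equivalent to knowing the outputs of all subnetworks with at most $n$ layers. The question is how large $n$ must be.

\section{The Dynamics: Analyticity as a Measure of Coupling}

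\subsection{The Reach of a State}

A perturbation is weak when it is small compared with the distance to the nearest singularity. We measure that distance in units of one layer update.

\medskip\noindent\textbf{Condition (H).} \emph{There are $a>0$ and $R_0,\dots,R_L\ge0$, with $R_{l+1}\le R_l+1$, such that for every $l$ the readout and all $F_m$ with $m>l$ extend holomorphically to the complex ball $\|x-x_l\|<aR_l$ and satisfy $\|\varphi\|\le1$ and $\|F_m\|\le a$ there.}
\medskip

We call $R_l$ the \emph{reach}. The bound on $\varphi$ only fixes the unit of the output. When the reach is a constant $R$, the \emph{coupling} is
\begin{equation}
\Lambda=L/R .
\end{equation}
Condition (H) concerns a neighborhood of the actual trajectory. Subnetworks may leave that neighborhood.

\subsection{The Transformer Layer in the Complex Domain}

Write normalization as
\begin{equation}
\nu(v)=\frac{\Pi v}{\sqrt{\epsilon+\Pi v\cdot\Pi v}},\qquad\epsilon\ge0,
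\end{equation}
where the dot product is bilinear and $0/0$ is read as $0$. The matrix $\Pi$ is the centering projection for LayerNorm and the identity for RMSNorm. Gains, biases and the factor $\sqrt d$ are absorbed into the affine maps that follow. For real arguments put $s(v)=(\epsilon+|\Pi v|^2)^{1/2}$ and $s(x)=\min_i s(x^i)$.

With $u^i=\nu(x^i)$, the Pre-Norm branches are
\begin{equation}
\begin{aligned}
F_{\rm att}(x)^i&=\sum_{\gamma}\sum_j\mathrm{softmax}_j(z_{\gamma ij})\,V_\gamma u^j,\\
z_{\gamma ij}&=Q_{\gamma i}u^i\cdot K_{\gamma j}u^j+c_{\gamma ij},\\
F_{\rm ffn}(x)^i&=W\sigma(Gu^i)+c .
\end{aligned}
\label{eq:branches}
\end{equation}
Here $\gamma$ labels heads, and $j$ runs over the nonempty set of tokens that the mask allows. The maps $Q,K,V,G$ are real and affine. Their position indices and the real offsets $c_{\gamma ij}$ allow for positional encodings, and $1/\sqrt{d_k}$ is included in $Q$. The activation $\sigma$ is GELU, SiLU or $\tanh$.

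The norm of an affine map will mean the operator norm of its linear part plus the length of its constant part. Choose $\beta\ge1$ to bound every product $\|Q_{\gamma i}\|\|K_{\gamma j}\|$ and the length of every row of the linear part of $G$. Choose $a$ to bound $3\sum_\gamma\|V_\gamma\|$ and $3\|W\|\|G\|+|c|$ in every layer. Let the readout be an affine function of $u^N$, scaled to have norm at most $1/2$.

\medskip\noindent\textbf{Proposition 1.} \emph{This Transformer satisfies (H) with}
\begin{equation}
R_l=\frac{s(x_l)}{8\beta a}.
\label{eq:reach}
\end{equation}

\emph{Proof.} Take $v$ real with $s=s(v)>0$, and $w$ complex with $|w|\le\delta s$, where $\delta\le1/8$. The denominator of $\nu(v+w)$ is $s\sqrt{1+\zeta}$ with $|\zeta|\le2\delta+\delta^2\le17\delta/8$, so $\nu$ is holomorphic there. Moreover
\[
|(1+\zeta)^{-1/2}-1|\le(1-17\delta/8)^{-1/2}-1\le3\delta/2,
\]
where the last step follows by convexity from the cases $\delta=0$ and $\delta=1/8$. Since $|\nu(v)|\le1$,
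\begin{equation}
|\nu(v+w)-\nu(v)|\le\tfrac32\delta+\delta\big(1+\tfrac32\delta\big)\le3\delta .
\label{eq:norm}
\end{equation}

Now set $\delta=1/(8\beta)$. On the ball of radius $\delta s(x_l)$ about $x_l$, each $u^i$ moves by at most $3\delta$ and has length at most $11/8$. This bounds the readout. Each score moves from its real value by at most $3\delta\beta(11/8+1)<1$. Hence
\[
\mathrm{Re}\sum_je^{z_{\gamma ij}}\ge\cos(1)\sum_j|e^{z_{\gamma ij}}| .
\]
The softmax is therefore holomorphic, and the moduli of its entries sum to less than $2$ for every $N$. This gives $\|F_{\rm att}\|\le\frac{11}{4}\sum_\gamma\|V_\gamma\|\le a$.

Each preactivation has imaginary part at most $3\delta\beta=3/8$ in modulus. On the strip $|\mathrm{Im}\,z|\le1/2$ all three activations are holomorphic and obey $|\sigma(z)|\le2|z|$. Indeed, on this strip $|\tanh'|\le\cos^{-2}(1/2)<2$, the logistic gate is bounded by $1$, and the Gaussian gate is bounded by $1+e^{1/8}/\sqrt{8\pi}<2$. Thus $\|F_{\rm ffn}\|\le\frac{11}{4}\|W\|\|G\|+|c|\le a$.

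Finally, $s$ is $1$-Lipschitz and $\|x_{l+1}-x_l\|\le a$, so $R_{l+1}\le R_l+1$. \hfill$\square$
\medskip

Post-Norm layers $x\mapsto\nu(x+f_l(x))$ are covered when the outer normalization has $\epsilon=0$ and no gain or bias, $x_0$ is normalized, and $f_l$ is a branch of the form (\ref{eq:branches}) with $a\le1/32$. Every subnetwork state is then normalized, so Eq.~(\ref{eq:forward}) holds with $F_l(x)=\nu(\nu(x)+f_l(x))-\nu(x)$. If $\|x-x_l\|<1/(96\beta)$, the segment from $\nu(x)$ to $\nu(x)+f_m(x)$ stays within $1/16$ of $x_l$. On that segment Eq.~(\ref{eq:norm}) and Cauchy's estimate bound the derivative of $\nu$ by $(3/8)/(1/16)=6$. Since $\nu\circ\nu=\nu$, condition (H) holds with $6a$ in place of $a$ and $R=1/(576\beta a)$.

\subsection{The Size of a Single Path}

Analyticity controls every path shorter than the reach.

\medskip\noindent\textbf{Lemma 1.} \emph{Under (H), let $S\subseteq\{l+1,\dots,L\}$ have $k$ elements, with $1\le k<R_l$. Then}
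\begin{equation}
\|(\Delta_S\varphi)(x_l)\|\le k!\left(\frac{e}{R_l-k}\right)^k .
\label{eq:path}
\end{equation}

\emph{Proof.} Give each layer of $S$ a complex gate $t_i$. Put $y_0=x_l$, $y_i=y_{i-1}+t_iF_{m_i}(y_{i-1})$, and $g(t)=\varphi(y_k)$. If $\sum_i|t_i|<R_l$, induction shows that every $y_i$ lies in the ball of (H). On this domain $g$ is holomorphic and bounded by $1$. The quantity $(\Delta_S\varphi)(x_l)$ is the alternating sum of $g$ over $\{0,1\}^k$, which equals
\[
\int_{[0,1]^k}\partial_1\cdots\partial_k\,g(t)\,dt .
\]
About each point of the cube, the domain contains every polydisc of radius less than $(R_l-k)/k$. Cauchy's estimate bounds the integrand by $[k/(R_l-k)]^k$, and $k^k\le e^kk!$. \hfill$\square$
\medskip

The factor $k!$ cancels the $1/k!$ gained from time ordering. For constant reach and $\Lambda<1$ we obtain $\|D_k\|\le[e\Lambda/(1-\Lambda)]^k$, which decays when $\Lambda<1/(1+e)$. This is the discrete form of the known local convergence.

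Some such restriction is necessary for ordinary truncation. Take $N=1$, $d=2$, $\Pi=I$, $\epsilon\le1$ and $x_0=(\sqrt{1-\epsilon},0)$. Let every layer add $(0,2/L)$, and read out the second component of $\nu$. Then $h(S)=f(|S|/L)$ with $f(t)=2t/\sqrt{1+4t^2}$. By Eq.~(\ref{eq:mobius}), $D_k$ is $\binom Lk$ times the $k$th difference of $f$ with step $1/L$, so it tends to $f^{(k)}(0)/k!$ as $L\to\infty$. These limits are unbounded in $k$, because $f$ is singular at $t=\pm i/2$. Normalization bounds the output, but its branch points make the limiting series diverge.

\section{The Evolution of Depth: A Graded Dyson Series}

\subsection{Order Doubling as a Selection Rule}

A long evolution can be divided into intervals on which the coupling is weak. Choose cut points $L=l_0\ge l_1\ge\dots\ge l_M\ge0$ and form blocks $B_j=\{l_j+1,\dots,l_{j-1}\}$, numbered backward from the output. We require their sizes to satisfy
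\begin{equation}
b_j=l_{j-1}-l_j\le R_{l_j}/16 .
\label{eq:blocks}
\end{equation}
For an integer $p\ge1$, set $n_j=2^{j-1}p$ and retain the paths
\begin{equation}
\mathcal P_p=\{S:\ |S\cap B_j|\le n_j\ \text{for } j=1,\dots,M\}.
\end{equation}
The first $l_M$ layers are unrestricted. Every retained path has length less than $l_M+2^Mp$.

\medskip\noindent\textbf{Theorem 1.} \emph{Under (H) and Eq.~(\ref{eq:blocks}), for any number of blocks,}
\begin{equation}
\Big\|\varphi(x_L)-\sum_{S\in\mathcal P_p}A_S\Big\|\le\frac{3}{2^p-1}.
\label{eq:main}
\end{equation}

\emph{Proof.} Let $U_j=\sum_{S\subseteq B_j}\Delta_S$ be the exact propagator of block $j$, and let $\tilde U_j$ be the same sum restricted to $|S|\le n_j$. Let $U_*$ be the exact propagator of the first $l_M$ layers. The retained sum is $(U_*\tilde U_M\cdots\tilde U_1\varphi)(x_0)$. We telescope with the exact factors on the left:
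\begin{multline*}
U_M\cdots U_1-\tilde U_M\cdots\tilde U_1\\
=\sum_{j=1}^MU_M\cdots U_{j+1}(U_j-\tilde U_j)\tilde U_{j-1}\cdots\tilde U_1 .
\end{multline*}
The product $U_*U_M\cdots U_{j+1}$ only moves the point of evaluation from $x_0$ to $x_{l_j}$. The error is therefore $\sum_jE_j$, where
\begin{equation}
E_j=\big[(U_j-\tilde U_j)\tilde U_{j-1}\cdots\tilde U_1\varphi\big](x_{l_j}).
\end{equation}
We show that $\|E_j\|\le3\cdot2^{-jp}$.

If $b_j\le n_j$, then $E_j=0$. Assume $b_j>n_j$ and write $\rho=R_{l_j}$. The term $E_j$ is the sum of $(\Delta_S\varphi)(x_{l_j})$ over paths with $k_m$ layers in block $B_{j-m}$, for $0\le m<j$, subject to
\begin{equation}
k_0\ge n_j+1,\qquad k_m\le n_{j-m}\quad(m\ge1).
\label{eq:constraints}
\end{equation}
Since $\sum_{i<j}n_i=n_j-p<b_j$, each of these paths has length $k<2b_j\le\rho/8$. Lemma 1 bounds its contribution by $k!\,(8e/7\rho)^k$.

Next we count the paths. By (H) and Eq.~(\ref{eq:blocks}), the reach grows by a factor of at most $17/16$ across a block. Hence $b_{j-m}\le(17/16)^m\rho/16$. At most $\prod_mb_{j-m}^{k_m}/k_m!$ paths have given occupation numbers, so
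\begin{equation}
\|E_j\|\le\sum_{(k_m)}k!\prod_m\frac{q_m^{k_m}}{k_m!},\qquad
q_m=\frac e{14}\Big(\frac{17}{16}\Big)^m,
\label{eq:multinomial}
\end{equation}
where $k=\sum_mk_m$ and the sum obeys Eq.~(\ref{eq:constraints}).

The doubling of the orders enters through the identity
\begin{equation}
n_j-\sum_{m=1}^{j-1}(m-1)\,n_{j-m}=jp .
\label{eq:doubling}
\end{equation}
It holds for $j=1$. When $j$ increases by one, the first term grows by $n_j$ and the sum grows by $\sum_{i<j}n_i=n_j-p$, which proves it for all $j$. Equations (\ref{eq:constraints}) and (\ref{eq:doubling}) imply $\sum_m(1-m)k_m\ge jp+1$, that is,
\[
1\le2^{-jp-1}\prod_m2^{(1-m)k_m}.
\]
Insert this factor in Eq.~(\ref{eq:multinomial}) and drop the constraints. The multinomial theorem gives
\[
\|E_j\|\le2^{-jp-1}\sum_{k\ge0}\Big(\sum_{m\ge0}2^{1-m}q_m\Big)^k .
\]
The inner sum is $(e/7)/(1-17/32)=32e/105<5/6$. Therefore $\|E_j\|\le3\cdot2^{-jp}$, and summing over $j$ proves Eq.~(\ref{eq:main}). \hfill$\square$
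\medskip

The intermediate states $x_{l_j}$ enter the hypothesis and the proof, but the approximation does not evaluate anything at them. It consists of the original amplitudes at $x_0$, each with coefficient one.

\subsection{Depth Scaling as a Shallow Ensemble}

\noindent\textbf{Corollary 1.} \emph{Assume constant reach with coupling $\Lambda$, and let $p=\lceil\log_2(1+3/\tau)\rceil$. Accuracy $\tau$ is attained by paths of length at most}
\begin{equation}
n=\min\{L,\ 2^{32\Lambda+1}p\}.
\label{eq:upper}
\end{equation}

\emph{Proof.} Keeping all paths is exact. If $R<16$, then $L<16\Lambda\le2^{32\Lambda+1}$ and nothing more is needed. Otherwise take $l_M=0$ and blocks of size $\lfloor R/16\rfloor\ge R/32$, the earliest possibly shorter. Then $M\le32\Lambda+1$. \hfill$\square$
\medskip

Consider a Pre-Norm Transformer with $a=a_0/L$ and $s(x_l)\ge s_0>0$. Proposition 1 gives
\begin{equation}
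\Lambda=8\beta a_0/s_0 ,
\end{equation}
which contains neither $L$ nor $N$. If $\epsilon>0$, one may take $s_0=\sqrt\epsilon$, and a single family of paths serves all inputs of all lengths. By Eq.~(\ref{eq:mobius}), the network is then within $\tau$ of a signed ensemble of its own subnetworks of depth at most $n$. The ensemble has at most $(L+1)^n$ members, and its integer coefficients depend only on $L$, $\Lambda$ and $\tau$. This is a quantitative form of the picture in Ref.~\cite{veit}, valid at any coupling.

\subsection{Layer Norm as a Running Coupling}

Most architectures do not scale their branches by $1/L$. Equation (\ref{eq:reach}) offers a second mechanism: a growing residual stream moves away from the singularities of the normalization, so the coupling per layer $1/R_l$ decreases. Suppose that $a$ and $\beta$ are fixed and that the actual trajectory obeys $s(x_l)\ge c_0l$. Then (H) holds with $R_l=\kappa l$, where $\kappa=\min\{1,c_0/(8\beta a)\}$.

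\medskip\noindent\textbf{Corollary 2.} \emph{If $R_l=\kappa l$ with $0<\kappa\le1$, and $p\le L$, the bound (\ref{eq:main}) is attained by paths of length at most}
\begin{equation}
3p\,(L/p)^{1/(1+\kappa/16)}+17/\kappa .
\label{eq:sublinear}
\end{equation}

\emph{Proof.} Put $\eta=\kappa/16$ and $l_j=\lceil l_{j-1}/(1+\eta)\rceil$. Then $b_j\le\eta l_j$, as required. Summing the rounding errors and using $1+\eta\ge2^\eta$ gives
\[
l_M\le\frac{L}{(1+\eta)^M}+\frac{1+\eta}{\eta}\le2^{-\eta M}L+\frac{17}{\kappa}.
\]
Let $y=(L/p)^{1/(1+\eta)}$ and choose $M\ge1$ with $y\le2^M\le2y$. Then $2^{-\eta M}L\le py$ and $2^Mp\le2py$. \hfill$\square$
\medskip

The order is thus sublinear in depth however large the fixed weight norms are. This gives a precise sense in which normalization regulates the expansion, as proposed in Ref.~\cite{chang}. The linear growth of the stream is an assumption on the trajectory, which we do not derive.

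\section{MEASUREMENT AND ITS LIMITS: WHAT SHORT PATHS CAN REVEAL}

No method can distinguish two systems that give the same measurements. We use this observation with pairs of networks whose readouts are $\varphi$ and $-\varphi$. In Theorems 2 and 3 we take $N=1$, $d=2$ and $\Pi=I$. The layers are feed-forward blocks with $W=0$, which add their output bias, and the readout is a nonlinear head acting on $\nu(x)$. We check (H) directly.

\subsection{The Failure of Order-by-Order Resummation}

Pad\'e approximants, Borel--Pad\'e sums and conformal resummations of order $n$ are all functions of $D_0,\dots,D_n$. These totals can lose the output entirely.

\medskip\noindent\textbf{Theorem 2.} \emph{For every even $L$ there are two networks satisfying (H), with constant reach and $\Lambda=80$, whose outputs are $\pm1/2$ and for which $D_k=0$ whenever $k<L/2$.}
\medskip

\emph{Proof.} Let $\epsilon=0$, $m=L/2$ and $x_0=(1,0)$. The first $m$ layers each add $(-1,1)/m$, and the last $m$ each add $(-1,-1)/m$. The state moves through $(0,1)$ to $(-1,0)$. The head adds a bias, normalizes again and projects:
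\[
\varphi(x)=\frac{(-1,1)}{2\sqrt2}\cdot\nu\big(\nu(x)+(0,1)\big).
\]
If $x$ has polar angle $\vartheta\in(-\pi/2,3\pi/2)$, then $\nu(x)+(0,1)$ has angle $\vartheta/2+\pi/4$. Thus $\varphi(x)=\frac12\sin(\vartheta/2)$, and the output is $1/2$.

Along the trajectory, $|x_l|\ge1/\sqrt2$ and $|\nu(x_l)+(0,1)|\ge\sqrt2$. On a complex ball of radius $1/(20\sqrt2)$, Eq.~(\ref{eq:norm}) shows that the inner normalization moves by at most $3/20<\sqrt2/8$. A second application shows that $\varphi$ is holomorphic there and bounded by $11/16$. With $a=2\sqrt2/L$, we get $R=L/80$.

A subnetwork with $i$ early layers and $j$ late layers ends at
\[
\big(1-(i+j)/m,\ (i-j)/m\big).
\]
For $i+j<m$ this point lies in the right half-plane, and exchanging $i$ with $j$ reverses the sign of $\varphi$. Both choices occur $\binom mi\binom mj$ times. Hence $\sum_{|S|=t}h(S)=0$ for every $t<m$. By Eq.~(\ref{eq:mobius}), $D_k$ is a linear combination of these sums with $t\le k$, so it vanishes for $k<m$. The second network uses $-\varphi$. \hfill$\square$
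\medskip

Any rule based on the totals of order below $L/2$ therefore errs by at least $1/2$ on one of the two networks. Corollary 1 approximates both to any accuracy, with an order independent of $L$. Grouping by order mixes the actual route around the origin with its mirror image, whereas the graded sum retains which layers came first. The exact cancellation uses $\epsilon=0$, and we do not claim it for fixed $\epsilon>0$.

\subsection{The Necessary Order}

The exponential in Eq.~(\ref{eq:upper}) cannot be removed by using the individual amplitudes more cleverly. The proof adapts the classical Blaschke product to a head with bounded output weights.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $\Lambda\ge8$ and $0<\tau<1/4$. Suppose some function of $(A_S)_{|S|\le n}$, linear or not, gives the output to accuracy $\tau$ for every depth-$L$ network satisfying (H) with constant reach and coupling $\Lambda$. Then $n>L/5$ or}
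\begin{equation}
n+1\ge\tfrac12\big(e^{\Lambda/8}-1\big)\ln\frac1{4\tau}.
\label{eq:lower}
\end{equation}
\emph{This holds already for normalized networks with any fixed $\epsilon\in[0,1]$ and a head with one logistic hidden layer.}
\medskip

\emph{Proof.} Assume $n\le L/5$. Let $x_0=(\sqrt{1-\epsilon},0)$, and let every layer add $(0,1/L)$. Write $u$ for the second component of $\nu(x)$. After any $k$ layers it equals $u_k=k/\sqrt{L^2+k^2}$. Put $\beta=\Lambda/2$ and consider heads
\begin{equation}
\varphi=\sum_i\frac{c_i}{1+e^{\beta u-\theta_i}},\qquad\sum_i|c_i|\le1,
\label{eq:head}
\end{equation}
with real $c_i$ and $\theta_i$. Since $s(x_l)\ge1$, Eq.~(\ref{eq:norm}) gives $|\mathrm{Im}\,\beta u|\le3/2<\pi/2$ on balls of radius $1/\Lambda$. Every denominator then has modulus at least one. So (H) holds with $a=1/L$ and $R=L/\Lambda$.

Set $y_k=e^{\beta u_k}$. On the plane cut along the negative axis, define
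\[
g(y)=\frac{4\sqrt{y\,y_L}}{(\sqrt y+\sqrt{y_L})^2}
\prod_{k=0}^n\frac{\sqrt y-\sqrt{y_k}}{\sqrt y+\sqrt{y_k}} .
\]
The product has modulus at most one, so $g$ tends to zero at $0$ and at $\infty$. On the cut, $|g(-t\pm i0)|=4\sqrt{ty_L}/(t+y_L)$. Cauchy's formula on a keyhole contour yields
\[
g(y)=\int_0^\infty\frac{t\,d\mu(t)}{t+y},\qquad
d\mu=-\frac{\mathrm{Im}\,g(-t+i0)}{\pi t}\,dt .
\]
The total variation of this signed measure satisfies
\[
\|\mu\|\le\frac4\pi\int_0^\infty\frac{\sqrt{y_L}\,dt}{\sqrt t\,(t+y_L)}=4 .
\]
For $y=e^{\beta u}$, the kernel $t/(t+y)$ is the logistic unit with $\theta=\ln t$. The values of $g/\|\mu\|$ at the $n+2$ points $y_0,\dots,y_n,y_L$ form a vector that is an average of the corresponding vectors of signed units. It lies in their convex hull, and by Carath\'eodory's theorem $n+3$ units suffice. Some head (\ref{eq:head}) therefore equals $g/4$ at all these points.

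For this head and its negative, all amplitudes with $|S|\le n$ vanish, while the outputs are $\pm g(y_L)/4$. Because $u_L-u_k\ge1/\sqrt2-1/5>1/2$ for $k\le n$,
\[
4\tau\ge g(y_L)=\prod_{k=0}^n\tanh\frac{\beta(u_L-u_k)}4\ge\tanh^{n+1}\frac\Lambda{16}.
\]
Taking logarithms and using $\ln\coth(\Lambda/16)\le2/(e^{\Lambda/8}-1)$ proves Eq.~(\ref{eq:lower}). \hfill$\square$
\medskip

At large $\Lambda$ and small $\tau$, Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}) show that the optimal order is
\begin{equation}
n_*=\min\big\{\Theta(L),\ e^{\Theta(\Lambda)}\log(1/\tau)\big\}.
\end{equation}
A Lipschitz bound cannot replace analyticity. In the network just used, the ReLU head $\max\{0,u-1/\sqrt5\}$ vanishes on every subnetwork with at most $L/2$ layers, yet its output exceeds $1/4$.

The power law of Corollary 2 is also necessary under (H). Take a scalar state with $x_0=1$, $F_l=1$, $a=1$ and $R_l=\kappa l$. With $\alpha=1/\kappa$, let
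\[
\varphi(x)=\prod_{k=1}^{n+1}\frac{x^\alpha-k^\alpha}{x^\alpha+k^\alpha}.
\]
The balls of (H) lie in the sector $|\arg x|<\arcsin\kappa\le\pi\kappa/2$, where $\mathrm{Re}\,x^\alpha>0$ and hence $|\varphi|\le1$. Every subnetwork with at most $n$ layers gives zero. If $n+1\le\frac12L^{1/(1+\kappa)}$, then
\[
\varphi(x_L)\ge1-2(n+1)^{1+\alpha}L^{-\alpha}\ge\tfrac12 .
\]
At fixed accuracy below $1/2$, the optimal exponent of $L$ thus lies between $1/(1+\kappa)$ and $1/(1+\kappa/16)$. We have not realized this last readout as a Transformer head.

\section{CONCLUSION AND OUTLOOK}

The Dyson series of a Transformer can be turned into a controlled approximation at any coupling. The required change is to truncate by position as well as by order. The resulting error decays geometrically and uniformly in depth, and the necessary path length is determined up to constants in the exponent. Resummation of the order totals cannot offer this guarantee, since the totals may contain no trace of the output.

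These are structural results, and they do not give a faster forward pass. Evaluating the retained paths costs more than running the network, and their sum can involve large cancellations. The constants are also large. Our bounds fall below $L$ only at weak coupling or at depths far beyond those of current models, and we make no claim about trained networks.

Three questions remain. The rate in $e^{\Theta(\Lambda)}$ lies between $1/8$ and $32\ln2$, and its value is open. Random layers scaled by $1/\sqrt L$ have cancellations that condition (H) ignores, so their typical order may be much lower than the worst case. Finally, order doubling treats early and late layers very differently. Because the amplitudes can be measured by skipping layers, one can test whether trained models show the same asymmetry.

\end{document}
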